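\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mbR}{\mathbb R}
\newcommand{\mbC}{\mathbb C}
\newcommand{\clH}{\mathcal H}
\newcommand{\clK}{\mathcal K}
\newcommand{\clD}{\mathcal D}
\newcommand{\clL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sflow}{\operatorname{sf}}
\newcommand{\ind}{\operatorname{ind}_{res}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\xis}{\xi^{(s)}}
\newcommand{\mua}{\mu^{(a)}}
\newcommand{\mus}{\mu^{(s)}}
\newcommand{\ulA}{\underline A}
\newcommand{\ulP}{\underline P}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Spectral flow inside essential spectrum: a short proof}
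\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral flow, singular spectral shift function, resonance index,
resonance matrix, $\mu$-invariant, inertia theorem}
\subjclass[2020]{Primary 47A55; Secondary 47A40, 47B50}

\begin{abstract}
For a trace class perturbation of a self-adjoint operator, a theorem of
N.\,Azamov identifies four functions almost everywhere: 1) the singular spectral
shift function, 2) the singular $\mu$-invariant, 3) the total resonance index,
and 4) the total signature of the resonance matrix. The last two agree under the
limiting absorption principle alone, and the resonance index is bounded by the
number of independent solutions of the homogeneous Lippmann--Schwinger equation.

We give a short proof of all these assertions. A Riesz idempotent splits off the
finitely many eigenvalues of $(H_0-\lambda-iy)^{-1}V$ which produce the
resonances. In the trace they appear as Poisson kernels in the coupling
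constant, and this gives the equality of the first three functions. On their
root space the quadratic form of $V$ is a Lyapunov function, and this gives the
fourth.
\end{abstract}

\maketitle

\section{Introduction}

This introduction recalls the notions involved, states the results, and compares
the proof with earlier ones. The theorems are due to Azamov \cite{Az3}; the
contribution of this paper is the proof.

\subsection{Spectral flow and spectral shift function}
Let $H_0$ be a self-adjoint operator with domain $\clD$ in a separable Hilbert
space $\clH$, let $V$ be a trace class self-adjoint operator, and let
$H_s=H_0+sV$. Outside the essential spectrum, the net number of eigenvalues of
$H_s$, $0\le s\le1$, which pass a point $\lambda$ is the spectral flow
\cite{APS}. There it agrees with Kre\u\i n's spectral shift function \cite{Kr},
which by the Birman--Solomyak formula \cite{BS} is the density of the measure
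\begin{equation}\label{F: BS}
  \Delta\mapsto\int_0^1\Tr\big(VE_\Delta^{H_s}\big)\,ds .
\end{equation}
Here $E^H$ is the spectral measure of $H$. Inside the essential spectrum this
density need not be an integer. The \emph{singular spectral shift function}
$\xis$ of \cite{Az1} is the density of the measure
\begin{equation}\label{F: xis}
  \Delta\mapsto\int_0^1\Tr\big(VE_\Delta^{H_s}P^{(s)}(H_s)\big)\,ds,
\end{equation}
where $P^{(s)}(H)$ projects onto the singular subspace of $H$.

\subsection{Scattering matrix and $\mu$-invariants}
Write $V=F^*JF$, where $F\colon\clH\to\clK$ is Hilbert--Schmidt and $J$ is a
bounded self-adjoint operator on a Hilbert space $\clK$. Let
$R_z(H)=(H-z)^{-1}$ and $T_z(H)=FR_z(H)F^*$. For a fixed real $\lambda$ we
abbreviate
\[
  T_y=T_{\lambda+iy}(H_0),\qquad A_y=T_yJ,\qquad y\ge0,
\]
where $y=0$ stands for the norm limit as $y\to0^+$, which exists for
a.e.\ $\lambda$. As in \cite{Az1,Az3,AD2}, the scattering matrix
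$S(\lambda+iy;H_s,H_0)$ is taken in its stationary form
\begin{equation}\label{F: S}
  S(y,s)=1-2is\sqrt{\Im T_y}\,J(1+sA_y)^{-1}\sqrt{\Im T_y}.
\end{equation}
(It is often restricted to the closure of the range of $\sqrt{\Im T_y}$; on the
orthogonal complement it is the identity.) Two paths of unitary operators lead
from $S(0,1)$ to the identity:
\begin{equation}\label{F: paths}
  S(y,1),\ \ y\text{ from }0\text{ to }\infty,
  \qquad\text{and}\qquad
  S(0,s),\ \ s\text{ from }1\text{ to }0 .
\end{equation}
The anticlockwise flows of their eigenvalues through $e^{i\theta}$,
$0<\theta<2\pi$, are respectively Pushnitski's $\mu$-invariant
$\mu(\theta,\lambda)$ \cite{Pu} and its absolutely continuous part
$\mua(\theta,\lambda)$ \cite{Az1}. The value $\theta=0$, at which the separate
flows may be infinite, is understood as the limit $\theta\to0^+$. Reversing the
paths, as in \cite{AD2}, changes both signs; this is why the result below is
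also quoted in the form $\xis=-\mus$.

\subsection{Resonance index}\label{SS: index}
No trace class condition is needed for the remaining notions. Following
\cite{Az3}, we make the following assumption, which covers short range
Schr\"odinger operators as well as the case above.

\medskip\noindent
{\bf Assumption (H).} {\it The operator $F\colon\clH\to\clK$ is closed, $J$ is
bounded and self-adjoint, $\clD\subset\dom F$ and $JF\clD\subset\dom F^*$. The
operator $V=F^*JF$ is $H_0$-compact. For real $s$ and non-real $z$ the operator
$FR_z(H_s)F^*$ extends to a compact operator $T_z(H_s)$.}
\medskip

The compact extension of $R_z(H_s)V$ is denoted by the same symbol. Suppose that
the norm limit $T_{\lambda+i0}(H_s)$ exists for some real $s$; such $s$ are
called \emph{regular}. Given real numbers $r_\lambda\ne s$, consider the
eigenvalues of $R_{\lambda+iy}(H_s)V$ which tend to $(s-r_\lambda)^{-1}$ as
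$y\to0^+$. If there are any, $r_\lambda$ is a \emph{resonance point} and they
form its \emph{group}. Let $N_\pm$ of them, counting algebraic multiplicities,
lie in the half-plane $\mbC_\pm$. The \emph{resonance index} is
\[
  \ind(\lambda;H_{r_\lambda},V)=N_+-N_- .
\]
Let $\ulP_{\lambda+iy}(r_\lambda)$ be the Riesz idempotent of the group. For
regular $s$, let $P_{\lambda\pm i0}(r_\lambda)$ be the Riesz idempotent of
$T_{\lambda\pm i0}(H_s)J$ at $(s-r_\lambda)^{-1}$, and let
\[
  m=\dim\ker\big(1+(r_\lambda-s)T_{\lambda+i0}(H_s)J\big).
\]
We check in \S\ref{SS: groups} that none of these objects depends on $s$.

\subsection{Main results}
The signature $\sign M$ of a finite-rank self-adjoint operator $M$ is the number
of its positive eigenvalues less the number of its negative ones.

\begin{thm}\label{T: main}
Let $H_0$ be self-adjoint and let $V$ be self-adjoint and trace class. For
a.e.\ $\lambda$ the following numbers coincide:
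\begin{enumerate}
\item $\xis(\lambda)$;
\item $\mus(\lambda):=\mu(\theta,\lambda)-\mua(\theta,\lambda)$, for every
  $\theta$;
\item $\sum_{r_\lambda\in[0,1]}\ind(\lambda;H_{r_\lambda},V)$;
\item $\sum_{r_\lambda\in[0,1]}
  \sign\big(\ulP_{\lambda+iy}(r_\lambda)^*\,V\,\ulP_{\lambda+iy}(r_\lambda)\big)$,
  for all small $y>0$.
\end{enumerate}
\end{thm}

In the next two theorems we assume only (H) and the existence of a regular $s$
at the given $\lambda$.

\begin{thm}\label{T: sign}
For every resonance point $r_\lambda$ and all small $y>0$,
\begin{align*}
  \ind(\lambda;H_{r_\lambda},V)
  &=\sign\big(\ulP_{\lambda+iy}(r_\lambda)^*\,V\,\ulP_{\lambda+iy}(r_\lambda)\big)\\
  &=\sign\big(P_{\lambda\pm i0}(r_\lambda)^*\,J\,P_{\lambda\pm i0}(r_\lambda)\big).
\end{align*}
\end{thm}

\begin{thm}[U-turn theorem]\label{T: U}
For every resonance point, $|N_+-N_-|\le m$.
\end{thm}

The equalities $(1)=(3)$ and $(2)=(3)$ are proved in Sections~\ref{S: ssf}
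and~\ref{S: mu}. Theorem~\ref{T: sign}, which contains $(3)=(4)$, is proved in
Section~\ref{S: sign}, and Theorem~\ref{T: U} in Section~\ref{S: U}.

\subsection{Earlier proofs}
The only earlier proofs of Theorems~\ref{T: sign} and~\ref{T: U} known to us are
those of \cite{Az3}. They develop the Laurent expansion of $T_z(H_s)J$ in $s$,
study a recursively defined matrix in a Jordan basis by row and column
operations, and reach the real axis through a theory of resonance vectors of
type~I and their depth. Here all this is replaced by the identity
\eqref{F: dissipative}, which says that $A_y$ is dissipative for the form
$\scal u{Jv}$. The arguments we apply to it are classical in linear algebra.
Lemma~\ref{L: inertia} is a case of the inertia theorem of Lyapunov, Taussky
\cite{Ta} and Ostrowski--Schneider \cite{OS}. For the semidefinite case and for
neutral invariant subspaces of dissipative operators see \cite{CS,AI,RT}. We
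prove what we use. From \cite{Az3} we keep two ideas: non-degeneracy carries the
signature to $y=0$, and a large neutral subspace bounds it.

The equality $(1)=(2)$ was obtained in \cite{Az1} from a constructive stationary
scattering theory and a chronological exponential formula for the scattering
matrix. The equality $(1)=(3)$ comes from \cite{Az2}. The shortest proofs of
these parts that we know are due to Azamov and Daniels. In \cite{AD1},
$(1)=(3)$ is proved by deforming a contour in the complex $s$-plane. This needs
the analytic continuation of $\Tr(J\Im T_{\lambda+i0}(H_s))$ through the
resonance points, which is derived there from a formula for the derivative of
the scattering matrix. In \cite{AD2}, $(2)=(3)$ is proved by homotopies through
non-unitary operators and by the argument principle for the eigenvalues of
\eqref{F: S} at complex $s$. Both papers also go beyond trace class
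perturbations; those extensions are not part of Theorem~\ref{T: main} and are
not reproved here.

Below, both equalities follow from the single Proposition~\ref{P: Poisson},
whose proof uses only real $s$. No contour is deformed, no homotopy is needed,
and $(1)=(3)$ does not involve the scattering matrix. The auxiliary steps are
known, and we include their proofs. Lemma~\ref{L: Fubini} follows \cite{AD1}.
The removal of singularities in Lemma~\ref{L: S} is from \cite{Az1}, and the
determinant computation there goes back to Birman and Kre\u\i n \cite{BK}. The
link between the flow of eigenvalues and the phase of the determinant is as in
\cite{Pu}. Poisson kernels centred at non-real resonance points occur in a
formula of Azamov and Daniels for the spectral shift function; see the
introduction of \cite{AD3}.

\section{Preliminaries}

\subsection{Classical results}
Scalar products are linear in the second argument. The trace class and the
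Hilbert--Schmidt class are denoted by $\clL_1$ and $\clL_2$. We use freely the
stability of finite systems of eigenvalues and of their Riesz idempotents
\cite[\S IV.3]{Ka}, the basic properties of Fredholm determinants \cite{Si}, and
the inequality $\|\sqrt X-\sqrt Y\|_2^2\le\|X-Y\|_1$ for $X,Y\ge0$ \cite{PS}.
Sections~\ref{S: ssf} and~\ref{S: mu} also use three classical theorems.

\begin{itemize}
\item \emph{Fatou's theorem.} As $y\to0^+$, the Poisson integral of a finite
real measure on $\mbR$ converges a.e.\ to the density of its absolutely
continuous part.
\item \emph{Absolute continuity} \cite{Kr,BS}. If $V\in\clL_1$, the measure
\eqref{F: BS} is absolutely continuous.
\item \emph{Limiting absorption principle} \cite{BE},
\cite[Theorems 6.1.5 and 6.1.9]{Ya}. If $H$ is self-adjoint and $F\in\clL_2$,
then for a.e.\ $\lambda$, as $y\to0^+$, $T_{\lambda+iy}(H)$ converges in
$\clL_2$ and $\Im T_{\lambda+iy}(H)$ converges in $\clL_1$.
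\end{itemize}

\subsection{The operators $A_y$}
Assume (H). For $u,v\in\clK$ put
\[
  [u,v]=\scal u{Jv},
\]
and for $y>0$ put $\ulA_y=R_{\lambda+iy}(H_0)V$. The next lemma lets us work in
$\clK$. It is immediate if $F$ is bounded.

\begin{lemma}\label{L: rigging}
Let $y>0$.
\begin{enumerate}
\item[(i)] $\Im T_y\ge0$, and $\scal g{\Im T_y\,g}=0$ implies $T_yg=0$.
\item[(ii)] The root space of $\ulA_y$ at any $\sigma\ne0$ lies in $\clD$, and
$F$ maps it isomorphically onto the root space of $A_y$ at $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=R_{\lambda+iy}(H_0)$. By the closed graph theorem $FR^*$ is bounded, and
its adjoint $G$ extends $RF^*$. For $g\in\dom F^*$ we have
\[
  T_yg=FGg,\qquad \scal g{\Im T_y\,g}=y\|Gg\|^2 .
\]
Since $F$ is closed, $G\clK\subset\dom F$ and both equalities hold for all $g$.
This proves (i).

From $\ulA_yR=R(VR)$ we get $\ulP R=RQ$, where $\ulP$ and $Q$ are the Riesz
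idempotents at $\sigma$ of the compact operators $\ulA_y$ and $VR$. Thus
$\ulP\clD\subset\clD$. Since $\ulP$ has finite rank and $\clD$ is dense,
$\im\ulP=\ulP\clD\subset\clD$. On $\dom F$ the operator $\ulA_y=(VR^*)^*$ equals
$(GJ)F$, while $A_y=F(GJ)$. Hence $F$ and $GJ$ map the two root spaces into each
other. Both compositions are invertible on them because $\sigma\ne0$.
\end{proof}

\subsection{The group of a resonance point}\label{SS: groups}
For $y>0$ and real $s$, the second resolvent identity shows that $1+sA_y$ has
the inverse $1-sT_{\lambda+iy}(H_s)J$. So $A_y$ has no non-zero real
eigenvalues, and
\begin{equation}\label{F: Moebius}
  T_{\lambda+iy}(H_s)J=A_y(1+sA_y)^{-1}.
\end{equation}
In the same way $R_{\lambda+iy}(H_s)V=\ulA_y(1+s\ulA_y)^{-1}$. Thus a change of
the coupling constant from $0$ to $s$ turns an eigenvalue $-1/r$ into
$(s-r)^{-1}$ and preserves its Riesz idempotent. The numbers $r$, $-1/r$ and
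$(s-r)^{-1}$ lie in the same half-plane. Hence the resonance points, the numbers
$N_\pm$ and the idempotents $\ulP_{\lambda+iy}(r_\lambda)$ do not depend on $s$.

Moving the origin of the line $H_s$, we assume from now on that $s=0$ is
regular. If $s$ is regular too, then letting $y\to0^+$ shows that $1+sA_0$ is
invertible and that \eqref{F: Moebius} holds for $y=0$; the same applies at
$\lambda-i0$. So $P_{\lambda\pm i0}(r_\lambda)$ and $m$ do not depend on $s$,
and
\[
  m=\dim\ker(1+r_\lambda A_0).
\]

Since $A_y\to A_0$ in norm, Lemma~\ref{L: rigging}(ii) and the stability of
eigenvalues give the following picture. The resonance points are the real
$r_\lambda$ for which $1+r_\lambda A_0$ is not invertible; there are finitely
many in any bounded interval. The group of $r_\lambda$ consists of the
eigenvalues of $A_y$ near $-1/r_\lambda$. Its Riesz idempotent $P_y(r_\lambda)$
in $\clK$ is norm continuous for small $y\ge0$, has constant rank $N=N_++N_-$,
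and equals $P_{\lambda+i0}(r_\lambda)$ at $y=0$. The numbers $N_\pm$ are
constant for small $y>0$, because the eigenvalues cannot cross the real axis.

\subsection{Spectral flow of unitary operators}
Let $U\in1+\clL_1$ be unitary and let $0<\theta<2\pi$. Denote by $a_\theta(U)$
the sum of the arguments of the eigenvalues of $U$, taken in
$[\theta-2\pi,\theta)$. The sum converges absolutely and
$e^{ia_\theta(U)}=\det U$. For $\theta<\theta'$, the integer
$(a_{\theta'}(U)-a_\theta(U))/2\pi$ counts the eigenvalues $e^{i\varphi}$ with
$\theta\le\varphi<\theta'$.

Given an $\clL_1$-continuous path $U(t)$ of such operators, choose a partition
$t_0<\dots<t_n$ of the parameter interval and angles $\theta_k\in(0,2\pi)$ such
that $e^{i\theta_k}$ is not an eigenvalue of $U(t)$ for $t\in[t_{k-1},t_k]$. The
usual definition of the flow through $e^{i\theta}$ (see \cite{Pu}) reads
\[
  \sflow_\theta(U)=\frac1{2\pi}\sum_{k=1}^n
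  \Big(a_{\theta_k}(U(t))-a_\theta(U(t))\Big)\Big|_{t=t_{k-1}}^{t=t_k}.
\]
On $[t_{k-1},t_k]$ we have $a_{\theta_k}(U(t))=-i\Tr\log U(t)$, with a branch of
the logarithm holomorphic near the spectrum. So this function is a continuous
branch of $\arg\det U(t)$. The terms with $a_\theta$ telescope, and therefore
\begin{equation}\label{F: sf}
  2\pi\sflow_\theta(U)=\Delta\arg\det U+a_\theta(U(t_0))-a_\theta(U(t_n)),
\end{equation}
where $\Delta\arg$ is the increment of the argument along the path.

\section{Total resonance index and singular spectral shift function}
\label{S: ssf}

In this section and the next $F$ is Hilbert--Schmidt. Let $\Lambda$ be the set
of full measure on which the conclusion of the limiting absorption principle
holds for both $H_0$ and $H_1$. For $\lambda\in\Lambda$ the points $s=0$ and
$s=1$ are regular, and hence non-resonant. Put
\[
  f(z,s)=\frac1\pi\Im\Tr\big(R_z(H_s)V\big),\qquad \Im z>0,\ s\in[0,1].
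\]
The function $\xis$ measures the failure of a limit and an integral to commute.

\begin{lemma}\label{L: Fubini}
The measure \eqref{F: xis} is absolutely continuous, and for a.e.\ $\lambda$
\[
  \xis(\lambda)=\lim_{y\to0^+}\int_0^1f(\lambda+iy,s)\,ds
   -\int_0^1\lim_{y\to0^+}f(\lambda+iy,s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $\nu_s(\Delta)=\Tr(VE^{H_s}_\Delta)$. Computing the trace in an eigenbasis
of $V$ shows that $\nu_s$ is a real measure of total variation at most
$\|V\|_1$, with singular part $\Tr(VE^{H_s}_\Delta P^{(s)}(H_s))$ and with
Poisson integral $f(\cdot,s)$. Let $f_*(\lambda,s)$ be the limit of
$f(\lambda+iy,s)$ where a finite limit exists, and zero elsewhere. Since $f$ is
continuous, $f_*$ is a Borel function. By Fatou's theorem, for every $s$ the
limit exists for a.e.\ $\lambda$ and is the density of the absolutely continuous
part of $\nu_s$. In particular, $\int|f_*(\lambda,s)|\,d\lambda\le\|V\|_1$. By
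Fubini's theorem the measure \eqref{F: xis} equals
\[
  \int_0^1\nu_s(\Delta)\,ds-\int_\Delta\int_0^1f_*(\lambda,s)\,ds\,d\lambda .
\]
The first term is the absolutely continuous measure \eqref{F: BS}. Its density
is a.e.\ the limit of its Poisson integral $\int_0^1f(\lambda+iy,s)\,ds$.
\end{proof}

\begin{prop}\label{P: Poisson}
Let $\lambda\in\Lambda$. There is a continuous real function $g$ on $[0,1]$ such
that for every non-resonant $s\in[0,1]$
\begin{gather}
  \lim_{y\to0^+}f(\lambda+iy,s)=g(s),\label{F: pointwise}\\
  \lim_{y\to0^+}\int_0^sf(\lambda+iy,t)\,dt
  =\int_0^sg(t)\,dt+\sum_{0<r_\lambda<s}\ind(\lambda;H_{r_\lambda},V).
  \label{F: integrated}
\end{gather}
\end{prop}

\begin{proof}
For small $y\ge0$ let $P_y=\sum_{r_\lambda\in[0,1]}P_y(r_\lambda)$ and
$C_y=A_y(1-P_y)$. Let $-1/r_j(y)$ be the finitely many eigenvalues of $A_y$ on
$\im P_y$, repeated according to multiplicity. For $y>0$, cyclicity of the trace
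and \eqref{F: Moebius} give
$\pi f(\lambda+iy,s)=\Im\Tr\big(A_y(1+sA_y)^{-1}\big)$. Taking this trace
separately over $\im P_y$ and $\ker P_y$, we obtain
\begin{equation}\label{F: split}
  f(\lambda+iy,s)=\frac1\pi\sum_j\frac{\Im r_j(y)}{|s-r_j(y)|^2}+g_y(s),
\end{equation}
where
\[
  \pi g_y(s)=\Im\Tr C_y-s\,\Im\Tr\big(C_y^2(1+sC_y)^{-1}\big).
\]

The functions $g_y$ converge uniformly on $[0,1]$ as $y\to0^+$. Indeed,
\[
  \Im\Tr C_y=\Tr(J\Im T_y)+\sum_j\Im\frac1{r_j(y)}\longrightarrow\Tr(J\Im T_0).
\]
Further, $C_y\to C_0$ in $\clL_2$, so $C_y^2\to C_0^2$ in $\clL_1$. Finally,
$1+sC_0$ is invertible for \emph{all} $s\in[0,1]$, because the eigenvalues of
$A_0$ in $(-\infty,-1]$ have been removed. Hence
$(1+sC_y)^{-1}\to(1+sC_0)^{-1}$ in norm, uniformly on $[0,1]$. Let
$g=\lim g_y$.

Each term of the sum in \eqref{F: split} is a Poisson kernel in $s$, taken with
the sign of $\Im r_j(y)$. As $r_j(y)\to r_\lambda\in(0,1)$, it tends to zero at
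every $s\ne r_\lambda$. Its integral over $[0,s]$ tends to $0$ if $s<r_\lambda$,
and to $\pm1$, according to that sign, if $s>r_\lambda$. In the group of
$r_\lambda$ there are $N_+$ plus signs and $N_-$ minus signs. This gives both
formulas.
\end{proof}

Substituting \eqref{F: pointwise}, and \eqref{F: integrated} with $s=1$, into
Lemma~\ref{L: Fubini} proves the equality $(1)=(3)$ of Theorem~\ref{T: main}.

\section{Total resonance index and singular $\mu$-invariant}\label{S: mu}

\begin{lemma}\label{L: S}
Let $\lambda\in\Lambda$. Both paths \eqref{F: paths} are $\clL_1$-continuous
paths of unitary operators from $S(0,1)$ to $1$, the second one being extended
to the resonance points by continuity. For $y>0$ and $s\in[0,1]$,
\begin{equation}\label{F: det}
  \det S(y,s)=\exp\Big(-2\pi i\int_0^sf(\lambda+iy,t)\,dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\Im T_y$ and $M=sJ(1+sT_yJ)^{-1}$, so that $S=1-2i\sqrt Y M\sqrt Y$. We
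have
\[
  M-M^*=M^*(T_y^*-T_y)M=-2iM^*YM,
\]
which gives $S^*S=1$. Since $S-1$ is compact, $S$ is unitary.

The function $\sqrt{\Im T_y}$ is $\clL_2$-continuous for $y\ge0$, and
$\|T_y\|_1\le\|F\|_2^2/y$. So $S$ is $\clL_1$-continuous on
$[0,\infty]\times[0,1]$ away from the points $(0,r_\lambda)$, and
$S(\infty,s)=S(y,0)=1$. The $\clL_1$-valued function $S(0,s)-1$ is meromorphic
in $s$ and is bounded in operator norm for real non-resonant $s$. Its
singularities at the points $r_\lambda$ are therefore removable.

For $y>0$ let $D(s)=\det(1+sT_yJ)$. Then
\[
  \det S(y,s)=\det(1-2iYM)
  =\det\big((1+sT_y^*J)(1+sT_yJ)^{-1}\big)=\overline{D(s)}/D(s).
\]
Since $D(0)=1$ and
$\Im(D'(s)/D(s))=\Im\Tr\big(A_y(1+sA_y)^{-1}\big)=\pi f(\lambda+iy,s)$, this is
\eqref{F: det}.
\end{proof}

\begin{proof}[Proof of $(2)=(3)$]
Let $\lambda\in\Lambda$. The integral $\int_0^1f(\lambda+iy,t)\,dt$ is
continuous in $y>0$ and tends to $0$ as $y\to\infty$. By \eqref{F: det} and
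\eqref{F: integrated}, along the first path
\[
  \frac1{2\pi}\Delta\arg\det S
  =\int_0^1g(t)\,dt+\sum_{r_\lambda\in[0,1]}\ind(\lambda;H_{r_\lambda},V).
\]
Now let $y\to0^+$ in \eqref{F: det}. The sum in \eqref{F: integrated} is an
integer, so $\det S(0,s)=\exp\big(-2\pi i\int_0^sg(t)\,dt\big)$ for non-resonant
$s$, and by continuity for all $s\in[0,1]$. Hence along the second path
\[
  \frac1{2\pi}\Delta\arg\det S=\int_0^1g(t)\,dt .
\]
The two paths have the same ends. By \eqref{F: sf},
$\mu(\theta,\lambda)-\mua(\theta,\lambda)$ is the difference of these two
numbers, for every $\theta$.
\end{proof}

\section{Signature of resonance matrix}\label{S: sign}

From here on we assume only (H) and that $s=0$ is regular. Fix a resonance point
$r_\lambda$, and for small $y\ge0$ let $\Upsilon_y=\im P_y(r_\lambda)$. The rest
of the paper rests on the identity
\begin{equation}\label{F: dissipative}
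  [u,A_yv]-[A_yu,v]=2i\,\scal{Ju}{\Im T_y\,Jv},\qquad u,v\in\clK,\ y\ge0,
\end{equation}
which is immediate from $A_y=T_yJ$.

\begin{lemma}\label{L: inertia}
For small $y>0$ the form $[\cdot,\cdot]$ on $\Upsilon_y$ has $N_+$ positive and
$N_-$ negative squares.
\end{lemma}

\begin{proof}
Let $0\ne u\in\Upsilon_y$ and $u(t)=e^{itA_y}u$. By \eqref{F: dissipative},
\[
  \frac d{dt}[u(t),u(t)]=-2\scal{Ju(t)}{\Im T_y\,Ju(t)}<0 .
\]
The inequality is strict by Lemma~\ref{L: rigging}(i), since $A_y=T_yJ$ is
invertible on $\Upsilon_y$.

Write $\Upsilon_y=\Upsilon^+\dotplus\Upsilon^-$, where $\Upsilon^\pm$ is spanned
by the root vectors with eigenvalues in $\mbC_\pm$, so that
$\dim\Upsilon^\pm=N_\pm$. If $u\in\Upsilon^+$, then $u(t)\to0$ as $t\to+\infty$,
and so $[u,u]>0$. If $u\in\Upsilon^-$, then $u(t)\to0$ as $t\to-\infty$, and so
$[u,u]<0$.
\end{proof}

At $y=0$ put $B=A_0+1/r_\lambda$. This operator is nilpotent on $\Upsilon_0$ and
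invertible on $\ker P_0(r_\lambda)$, and $\dim\ker B=m$. Since $r_\lambda$ is
real, \eqref{F: dissipative} holds with $B$ in place of $A_0$. If $[u,Bu]=0$,
then taking $v=u$ and using $\Im T_0\ge0$ gives $\Im T_0\,Ju=0$. Therefore
\begin{equation}\label{F: symmetric}
  [u,Bu]=0\quad\Longrightarrow\quad[Bu,v]=[u,Bv]\ \text{ for all }v\in\clK .
\end{equation}

\begin{lemma}\label{L: boundary}
The form $[\cdot,\cdot]$ on $\Upsilon_0$ is non-degenerate, with $N_+$ positive
and $N_-$ negative squares.
\end{lemma}

\begin{proof}
Let $Z=\{u\in\Upsilon_0\colon[u,\Upsilon_0]=0\}$. By \eqref{F: symmetric},
$BZ\subset Z$. If $Z\ne\{0\}$, then by nilpotency $Z$ contains a vector $u\ne0$
with $Bu=0$. By \eqref{F: symmetric} again, $[u,B\clK]=0$. Since
$\clK=\Upsilon_0+B\clK$, we get $Ju=0$. Then $0=Bu=u/r_\lambda$, a
contradiction.

Let $e_1,\dots,e_N$ be a basis of $\Upsilon_0$. For small $y>0$ the vectors
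$P_y(r_\lambda)e_k$ form a basis of $\Upsilon_y$. The matrix of the form in this
basis converges to the invertible Hermitian matrix $([e_j,e_k])$. For small $y$
the two matrices therefore have the same numbers of positive and of negative
eigenvalues, and Lemma~\ref{L: inertia} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: sign}]
For a finite-rank idempotent $P$, the signature of $P^*JP$ is that of the form
$[\cdot,\cdot]$ on $\im P$. So Lemma~\ref{L: boundary} gives the assertion about
$P_{\lambda+i0}(r_\lambda)$.

Let $\ulP=\ulP_{\lambda+iy}(r_\lambda)$. By Lemma~\ref{L: rigging}(ii),
$\im\ulP\subset\clD$ and $F$ maps $\im\ulP$ isomorphically onto $\Upsilon_y$.
The signature of $\ulP^*V\ulP$ is that of the form
$\scal\chi{V\chi'}=[F\chi,F\chi']$ on $\im\ulP$. By Lemma~\ref{L: inertia} it
equals $N_+-N_-$.

Finally, replace $T_y$ by $-T_y^*$ in this section. The imaginary part is
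unchanged. Lemma~\ref{L: rigging}(i) remains true, since $T_y^*=T_y$ on
$\ker\Im T_y$. Each non-zero eigenvalue $\sigma$ of $T_yJ$ is replaced by the
eigenvalue $-\bar\sigma$ of $-T_y^*J=-(JT_y)^*$, which has the same multiplicity
and lies in the same half-plane. So both lemmas hold with $-r_\lambda$ in place
of $r_\lambda$ and with the same $N_\pm$. The Riesz idempotent of $-T_0^*J$ at
$1/r_\lambda$ is $P_{\lambda-i0}(r_\lambda)$, and the last assertion follows.
\end{proof}

Summing over $r_\lambda\in[0,1]$ gives $(3)=(4)$. This completes the proof of
Theorem~\ref{T: main}.

\section{U-turn theorem}\label{S: U}

\begin{proof}[Proof of Theorem~\ref{T: U}]
Let $L$ be maximal among the $B$-invariant subspaces of $\Upsilon_0$ with
$[L,L]=0$, and let $L^\perp=\{v\in\Upsilon_0\colon[L,v]=0\}$. By
\eqref{F: symmetric}, applied to the vectors of $L$, the subspace $L^\perp$ is
$B$-invariant.

We claim that $BL^\perp\subset L$. Otherwise, since $B$ is nilpotent on
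$L^\perp$, there is $v\in L^\perp$ such that $u=Bv\notin L$ and $Bu\in L$. As
$u\in L^\perp$, we have $[u,Bu]=0$, and \eqref{F: symmetric} gives
\[
  [u,u]=[u,Bv]=[Bu,v]=0 .
\]
Thus the form vanishes on the larger invariant subspace $L+\mbC u$, which
contradicts the choice of $L$.

The claim gives $\dim L^\perp\le\dim L+m$. By Lemma~\ref{L: boundary},
$\dim L^\perp=N-\dim L$. Also $\dim L\le\min(N_+,N_-)$, because $L$ meets every
positive or negative definite subspace only in zero. Hence
\[
  |N_+-N_-|=N-2\min(N_+,N_-)\le N-2\dim L\le m. \qedhere
\]
\end{proof}

\end{document}
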